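\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\cantor}{2^\omega}
\newcommand{\power}{\mathcal{P}}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\acwo}{\mathrm{AC}_{\mathrm{WO}}}
\newcommand{\dc}{\mathrm{DC}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\title{The Boolean Prime Ideal Theorem and minimal flows\footnote{2020 AMS subject classification 03E25, 03E35, 37B05. Keywords: Boolean Prime Ideal Theorem, Vitali set, symmetric extension, universal minimal flow}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the full Boolean Prime Ideal Theorem, Dependent Choices and the absence of Vitali sets are jointly consistent with each of the following: every well-orderable set of reals is countable; choice holds for all well-ordered families; dependent choices of a prescribed transfinite length can be made. The first result uses an inaccessible cardinal, which is necessary.
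\end{abstract}

\section{Introduction}

The Boolean Prime Ideal Theorem (BPI) provides an ultrafilter on each nontrivial Boolean algebra. Halpern and L\'evy \cite{HL} proved that over ZF it is strictly weaker than the Axiom of Choice (AC), and Pincus \cite{Pincus} obtained the same conclusion in the presence of Dependent Choices (DC). The effect of BPI and DC on the real line came into focus only recently. Kowalczyk and Zapletal \cite{KZ} conjectured that the two axioms do not produce a Vitali set. Using an inaccessible cardinal, they confirmed this with BPI restricted to $K_\sigma$ propositional theories on locally compact Polish spaces. Zapletal \cite{Z} then proved the entire conjecture without large cardinals.

The model of \cite{KZ} has only a fragment of BPI, but it has the same sets of ordinals as the Solovay model, hence no $\omega_1$-sequence of distinct reals. The model of \cite{Z} satisfies all of BPI, but it contains such a sequence. In addition, it avoids Vitali sets by means of an $\omega_2$-indexed family of countable sets with no choice function. This leaves two issues: whether BPI+DC makes some uncountable set of reals well-orderable, and whether BPI yields a Vitali set once enough well-ordered choice is available. We answer both in the negative.

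\begin{theorem}
\label{maintheorem}
For each of the following items, there is a symmetric extension in which the item holds together with ZF+DC+BPI+``there is no Vitali set''.
\begin{enumerate}
\item (For a given inaccessible cardinal $\kappa$) $\omega_1=\kappa$, every set of ordinals lies in an extension of the ground model by a poset of size less than $\kappa$, and every well-orderable set of reals is countable.
\item Cardinals are preserved, and every well-ordered family of nonempty sets has a choice function.
\item (For a given infinite cardinal $\lambda$) Cardinals are preserved, and $\dc_\lambda$ holds.
\end{enumerate}
\end{theorem}

\noindent Each item strengthens the conclusions of \cite[Theorem 1.2]{KZ} and \cite[Theorem 1.1]{Z}, and the last two need no large cardinals. The hypothesis in (1) is optimal: if DC holds and $\omega_1$ does not inject into the reals, then $\omega_1$ is inaccessible in $L$ \cite{Specker}. Nor can choice for families of size $\aleph_1$ be added to (1), since it would select a real code for each countable ordinal. In (3), the model must depend on $\lambda$, because $\forall\lambda\ \dc_\lambda$ is equivalent to AC \cite[Chapter 8]{JechAC}.

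In all of these models we also determine exactly which shift-invariant hypergraphs on Polish groups are countably chromatic: they are the ones which are finitely chromatic on some neighborhood of the identity (Theorem~\ref{hypergraphtheorem}). This is a sharp counterpart, under full BPI, of the preservation theorem \cite[Theorem 5.1]{KZ}.

The method uses neither balanced forcing nor intersection models. Blass \cite{Blass1, Blass2} showed that BPI in a permutation model amounts to a Ramsey property of the group, which is a form of extreme amenability. Ransom \cite{Ransom} gave a sufficient condition of a similar kind for symmetric extensions. Here, the group is arbitrary and we force with its universal minimal flow, the object which measures the failure of extreme amenability. The resulting symmetric extension always satisfies BPI, so the group can be chosen with only the other demands in mind.

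Section~\ref{minimalsection} proves this general theorem. Section~\ref{layeredsection} introduces a class of groups and analyzes three of its members, one for each item of Theorem~\ref{maintheorem}. Section~\ref{preservationsection} shows that no group in the class gives rise to a Vitali set, treats hypergraphs, and ends with the proof of Theorem~\ref{maintheorem}. The standard facts about symmetric extensions are collected in Section~\ref{appendixsection}.

We were not able to reach two natural strengthenings. BPI produces sets of reals which are not measurable and lack the Baire property, so of the three classical regularity properties only the perfect set property might survive. It fails in the model for Theorem~\ref{maintheorem}(1), see Example~\ref{pspexample}.

\begin{question}
\label{pspquestion}
Is ZF+DC+BPI consistent with the statement that every uncountable set of reals has a perfect subset?
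\end{question}

\begin{question}
Can items (2) and (3) of Theorem~\ref{maintheorem} be achieved in a single model for uncountable $\lambda$?
\end{question}

\noindent The notation follows \cite{Jech}, and the ground model $V$ satisfies ZFC. A Vitali set is a transversal for the cosets of $\mathbb{Q}$ in $\mathbb{R}$. We write $\acwo$ for choice for well-ordered families. $\dc_\lambda$ says that if $R\subseteq X^{<\lambda}\times X$ is a relation with domain $X^{<\lambda}$, then there is $f\colon\lambda\to X$ such that $\langle f\restriction\xi, f(\xi)\rangle\in R$ for all $\xi<\lambda$; DC is $\dc_\omega$. In all Boolean algebras, $0\neq 1$.

\section{Minimal algebras}
\label{minimalsection}

Throughout this section, $\Gamma$ is a group equipped with a filter of subgroups closed under conjugation. The subgroups in the filter are called \emph{open}.

\begin{definition}
Let $H\subseteq\Gamma$ be an open subgroup. An \emph{$H$-algebra} is a Boolean algebra $C$ on which $H$ acts by automorphisms so that every element has an open stabilizer. For $c\in C$ and a finite set $F\subseteq H$, write $Fc=\bigvee_{\gamma\in F}\gamma c$. A $\Gamma$-algebra is \emph{minimal} if for each of its nonzero elements $c$ there is a finite set $F\subseteq\Gamma$ with $Fc=1$.
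\end{definition}

\noindent The basic example of a $\Gamma$-algebra is the algebra $S$ of all sets $a\subseteq\Gamma$ such that $Ha=a$ for some open subgroup $H$, with the action by left translation. If $C$ is any $\Gamma$-algebra and $u$ is an ultrafilter on $C$, then
$$h_u(c)=\{\gamma\in\Gamma\colon\gamma^{-1}c\in u\}$$
defines an equivariant homomorphism from $C$ to $\power(\Gamma)$. Like every equivariant map from $C$ to $\power(\Gamma)$, it takes values in $S$, since the stabilizer of an element fixes its image.

The next two propositions belong in substance to the theory of universal minimal flows \cite{Ellis}. See \cite{BB} for the Boolean point of view and \cite{Hamana} for equivariant injectivity. We include the short proofs.

\begin{proposition}
There is an equivariant homomorphism $e\colon S\to S$ such that $e\circ e=e$ and the range of $e$ is a minimal $\Gamma$-algebra.
\end{proposition}

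\begin{proof}
Let $J$ be maximal among the proper $\Gamma$-invariant ideals of $S$. By the maximality, $S/J$ is a minimal $\Gamma$-algebra. Let $E$ be the set of equivariant homomorphisms from $S$ to $\power(\Gamma)$ which vanish on $J$. It is closed in the compact space $\power(\Gamma)^S$, and it contains $h_u$ for any ultrafilter $u$ disjoint from $J$. The members of $E$ map $S$ to $S$, so $E$ is a semigroup under composition, and for each $h'\in E$ the map $h\mapsto h\circ h'$ is continuous. The Ellis--Numakura lemma \cite[Theorem 2.5]{HS} says that a nonempty compact Hausdorff semigroup with continuous right translations has an idempotent. Let $e\in E$ be one. Its kernel is a proper invariant ideal containing $J$, so it equals $J$. Thus, the range of $e$ is isomorphic to $S/J$.
\end{proof}

\begin{definition}
Fix a map $e$ as above. Its range $B$ is the \emph{associated algebra} of $\Gamma$. For an open subgroup $H$, $B^H$ is the subalgebra of elements fixed by $H$. Given a filter $G\subseteq B\setminus\{0\}$ generic over $V$, the \emph{associated model} $W$ is the symmetric extension determined by $G$, the action of $\Gamma$ on $B$, and the filter of open subgroups.
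\end{definition}

\noindent Note that $B$ is an algebra of subsets of $\Gamma$ and $e$ is the identity on it. The Stone space of $B$ is the universal minimal flow of $\Gamma$ viewed as a topological group, although this will not be needed.

\begin{proposition}
\label{basicproposition}
Let $H\subseteq\Gamma$ be an open subgroup.
\begin{enumerate}
\item Every $H$-invariant set $X\subseteq B$ has a supremum in $B$, and the supremum belongs to $B^H$. In particular, $B^H$ is complete and it is a regular subalgebra of $B$.
\item For every $\Gamma$-algebra $C$ there is an equivariant homomorphism $j\colon C\to B$. If $C$ is minimal, then $j^{-1}G$ is a filter on $C$ generic over $V$.
\item For every $H$-algebra $C$ and every $H$-equivariant embedding $i\colon B\to C$ there is an $H$-equivariant homomorphism $r\colon C\to B$ such that $r\circ i$ is the identity.
\end{enumerate}
\end{proposition}

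\begin{proof}
For (1), the set $\bigcup X\subseteq\Gamma$ is $H$-invariant, so $e(\bigcup X)$ is defined and belongs to $B^H$. It is an upper bound of $X$. If $b\in B$ is any upper bound of $X$, then $\bigcup X\subseteq b$, and so $e(\bigcup X)\leq e(b)=b$.

For (2), let $j=e\circ h_u$ for an ultrafilter $u$ on $C$. Suppose that $C$ is minimal. The kernel of $j$ is a proper invariant ideal, so $j$ is injective. Let $D\subseteq C\setminus\{0\}$ be open dense; we show that its image is predense in $B$. Given a nonzero $b\in B$, find a finite set $F$ with $Fb=1$ and an element $c\in\bigcap_{\gamma\in F}\gamma D$. For some $\gamma\in F$, $j(c)\land\gamma b\neq 0$. Then $\gamma^{-1}c\in D$ and $j(\gamma^{-1}c)\land b\neq 0$.

For (3), let $T\subseteq\Gamma$ contain one point of each coset $H\gamma$. For each $\tau\in T$, use the injectivity of $i$ to find an ultrafilter $u_\tau$ on $C$ containing $\{i(b)\colon b\in B, \tau\in b\}$. For $\eta\in H$ put $u_{\eta\tau}=\eta u_\tau$. This defines $u_\gamma$ for all $\gamma\in\Gamma$ so that $u_{\eta\gamma}=\eta u_\gamma$ whenever $\eta\in H$. The map $\phi(c)=\{\gamma\in\Gamma\colon c\in u_\gamma\}$ is therefore an $H$-equivariant homomorphism, and it takes values in $S$ because the stabilizers in $C$ are open. For $b\in B$, $\eta\in H$ and $\tau\in T$,
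$$i(b)\in u_{\eta\tau}\iff i(\eta^{-1}b)\in u_\tau\iff\tau\in\eta^{-1}b\iff\eta\tau\in b.$$
Thus $\phi(i(b))=b$, and $r=e\circ\phi$ works.
\end{proof}

\noindent From now on, a \emph{name} is a hereditarily symmetric name unless stated otherwise, and $\Vdash$ refers to truth in $W$. Let $\varphi$ be a statement whose parameters are names fixed by an open subgroup $H$. The set of conditions forcing $\varphi$ is $H$-invariant, so by Proposition~\ref{basicproposition}(1) it has a supremum $\|\varphi\|\in B^H$. A condition forces $\varphi$ exactly when it is below $\|\varphi\|$. The following theorem is the main tool of the paper.

\begin{theorem}
\label{bpitheorem}
For every group $\Gamma$ and every filter of subgroups closed under conjugation, the associated model satisfies BPI.
\end{theorem}

\begin{proof}
Let $A\in W$ be a Boolean algebra. Mixing with a name for the two-element algebra, find a name $\dot A$ for $A$ which is forced by $1$ to be a Boolean algebra. Let $H$ be its stabilizer. Consider the names $\tau$ such that $1\Vdash\tau\in\dot A$, and identify two of them if $1$ forces them to be equal. The equivalence class $[\tau]$ is determined by the values $\|\tau=\sigma\|$, as $\sigma$ ranges over the names occurring in a fixed name for the underlying set of $\dot A$. Hence there is an $H$-invariant set $N$ of such names meeting every class. Let $C$ be its quotient. By Fact~\ref{namefact}(1), the operations of $\dot A$ turn $C$ into a Boolean algebra, and the action $\eta[\tau]=[\eta\tau]$ turns it into an $H$-algebra. The map $[\tau]\mapsto\tau/G$ is a homomorphism from $C$ to $A$. It is onto: if $b\in G$ forces $\sigma\in\dot A$, mix $\sigma$ below $b$ with the zero of $\dot A$ below $\lnot b$.

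For $b\in B$, let $i(b)\in C$ be the class of a name which is the unit of $\dot A$ below $b$ and the zero of $\dot A$ below $\lnot b$. Then $i\colon B\to C$ is an $H$-equivariant embedding. Let $r$ be as in Proposition~\ref{basicproposition}(3), and put
$$\dot U=\{\langle\tau, r[\tau]\rangle\colon\tau\in N,\ r[\tau]\neq 0\}.$$
This name is fixed by $H$, so $U=\dot U/G$ belongs to $W$.

If $\sigma,\tau\in N$ and $b\Vdash\sigma=\tau$, then $i(b)\land[\sigma]=i(b)\land[\tau]$ holds in $C$. Applying $r$ gives $b\land r[\sigma]=b\land r[\tau]$. It follows that for each $\tau\in N$, $\tau/G\in U$ if and only if $r[\tau]\in G$. So, the preimage of $U$ under the surjective homomorphism from $C$ to $A$ is the ultrafilter $r^{-1}G$. Therefore, $U$ is an ultrafilter on $A$.
\end{proof}

\noindent Two more general features of $W$ will be used. The second is an instance of a result of Karagila \cite{Karagila}.

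\begin{proposition}
\label{generalproposition}
\begin{enumerate}
\item For every open subgroup $H$, $V[G\cap B^H]\subseteq W$. Every set of ordinals in $W$ belongs to one of these models.
\item Let $\kappa$ be a regular uncountable cardinal. If $B$ is $\kappa$-c.c.\ and intersections of fewer than $\kappa$ open subgroups are open, then $W$ satisfies $\dc_\lambda$ for all $\lambda<\kappa$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), the canonical name for $G\cap B^H$ is fixed by $H$. If a set of ordinals has a name $\tau$ fixed by $H$, then it is equal to $\{\xi\colon\|\check\xi\in\tau\|\in G\cap B^H\}$.

For (2), as $V[G]$ satisfies AC, it suffices to show that every sequence $\langle x_\xi\colon\xi<\lambda\rangle\in V[G]$ of elements of $W$ of length $\lambda<\kappa$ belongs to $W$. In $V[G]$, choose a name $n(\xi)$ for each $x_\xi$. Let $\dot n$ be an ordinary forcing name for $n$, forced to be a function from $\lambda$ to a fixed ground model set of hereditarily symmetric names. In $V$, choose for each $\xi$ a maximal antichain deciding $\dot n(\xi)$. Fewer than $\kappa$ conditions and decided values appear altogether, so a single open subgroup fixes all of them. Now mix along each antichain using Fact~\ref{namefact}(2), and apply Fact~\ref{namefact}(3).
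\end{proof}

\section{Layered groups}
\label{layeredsection}

View $\cantor$ as a group under coordinatewise addition modulo $2$. Let $\Delta_k$ be the subgroup of sequences which vanish at all coordinates $\geq k$, and let $\Delta=\bigcup_k\Delta_k$.

\begin{definition}
Let $L$ be a nonempty linear order with no largest element. Let $\Pi$ be a group acting on $L$ by order automorphisms, possibly trivially. Suppose that $\Pi_t$ for $t\in L$ are subgroups of $\Pi$ such that
\begin{enumerate}
\item if $s\leq t$, then $\Pi_t\subseteq\Pi_s$ and $\Pi_t$ fixes $s$;
\item $\pi\Pi_t\pi^{-1}=\Pi_{\pi t}$ for all $\pi\in\Pi$ and $t\in L$.
\end{enumerate}
The corresponding \emph{layered group} is $\Gamma=(\bigoplus_{t\in L}\Delta)\rtimes\Pi$, where $\Pi$ permutes the summands. A subgroup of $\Gamma$ is open if it contains $H_t=(\bigoplus_{u\geq t}\Delta)\rtimes\Pi_t$ for some $t\in L$.
\end{definition}

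\noindent The group $\Gamma$ acts on $L$ through its quotient $\Pi$. For $\delta\in\Delta$, write $\delta^t\in H_t$ for the copy of $\delta$ in the $t$-th summand, and write $B_t$ for $B^{H_t}$. The algebras $B_t$ increase with $t$, and their union is $B$. For all $\gamma\in\Gamma$,
\begin{equation}
\label{conjugation}
\gamma\delta^t\gamma^{-1}=\delta^{\gamma t},\qquad\gamma H_t\gamma^{-1}=H_{\gamma t},\qquad\gamma B_t=B_{\gamma t}.
\end{equation}
For the middle equality, note that the commutator of an element of $\Pi_t$ with an element of the direct sum lies in the direct sum and vanishes at all coordinates $s\leq t$. In particular, the filter of open subgroups is closed under conjugation, and Section~\ref{minimalsection} applies.

The first example is designed to imitate the Solovay model.

\begin{example}
\label{collapseexample}
(Collapsing group) Let $\kappa$ be an uncountable strong limit cardinal. For $\alpha<\kappa$, let $C_\alpha$ be the regular open algebra of $\mu_\alpha^\omega$, where $\mu_\alpha=\max(|\alpha|,\aleph_0)$ carries the discrete topology. Let $L=\kappa$, let $\Pi=\bigoplus_{\alpha<\kappa}\aut(C_\alpha)$ act trivially on $L$, and let $\Pi_\alpha$ be the sum of the summands with index $\geq\alpha$. Thus, writing $\Gamma_\alpha=\Delta\times\aut(C_\alpha)$, we have $\Gamma=\bigoplus_{\alpha<\kappa}\Gamma_\alpha$ and $H_\alpha=\bigoplus_{\beta\geq\alpha}\Gamma_\beta$.
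\end{example}

\begin{theorem}
\label{collapsetheorem}
For the group of Example~\ref{collapseexample},
\begin{enumerate}
\item $|B_\alpha|<\kappa$ for every $\alpha<\kappa$;
\item in $W$, $\omega_1=\kappa$ and every well-orderable set of reals is countable;
\item if $\kappa$ is inaccessible, then $B$ is $\kappa$-c.c.\ and $W$ satisfies DC.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), the index of $H_\alpha$ in $\Gamma$ is at most $2^{2^{\mu_\alpha}}$, each element of $B_\alpha$ is a union of cosets of $H_\alpha$, and $\kappa$ is a strong limit.

For (2), let $\Gamma$ act on $C_\alpha$ through the summand $\aut(C_\alpha)$. The subgroup $H_{\alpha+1}$ acts trivially, so $C_\alpha$ is a $\Gamma$-algebra. It is minimal: every nonzero element contains a proper basic clopen set, and this set can be exchanged with its complement by a homeomorphism, since both are homeomorphic to $\mu_\alpha^\omega$. The homomorphism of Proposition~\ref{basicproposition}(2) maps $C_\alpha$ into $B_{\alpha+1}$. So, $V[G\cap B_{\alpha+1}]$ contains a $C_\alpha$-generic filter, and $\alpha$ is countable in $W$.

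On the other hand, by (1), in each model $V[G\cap B_\alpha]$ the ordinal $\kappa$ is a cardinal larger than the continuum. A surjection from $\omega$ onto $\kappa$, or an injection from $\kappa$ into $\cantor$, can be coded by a set of ordinals. By Proposition~\ref{generalproposition}(1), neither exists in $W$. This proves (2).

For (3), let $b_\xi$ for $\xi<\kappa$ be nonzero elements of $B$; we find two which are compatible. Choose finite sets $F_\xi\subseteq\Gamma$ with $F_\xi b_\xi=1$. If $\xi$ is a limit ordinal, the projection of $F_\xi$ to $\bigoplus_{\beta<\xi}\Gamma_\beta$ has support bounded in $\xi$. By Fodor's lemma and the inaccessibility of $\kappa$, there is an unbounded set $T\subseteq\kappa$ on which this projection is a constant finite set $F$.

We claim that for $\xi\in T$, the element $Fb_\xi$ is compatible with every nonzero $d\in B_\xi$. Indeed, $d\land\gamma b_\xi\neq 0$ for some $\gamma\in F_\xi$. Write $\gamma=\eta\gamma'$ with $\eta\in H_\xi$ and $\gamma'\in F$. Since $\eta$ fixes $d$, we get $d\land\gamma'b_\xi\neq 0$.

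Now let $n=|F|$, and choose $\xi_0<\dots<\xi_n$ in $T$ so that $Fb_{\xi_l}\in B_{\xi_{l+1}}$ for all $l<n$. Repeated use of the previous paragraph shows that $\bigwedge_{l\leq n}Fb_{\xi_l}\neq 0$. Hence, there are $\gamma_l\in F$ with $\bigwedge_{l\leq n}\gamma_lb_{\xi_l}\neq 0$. For some $l\neq m$ we have $\gamma_l=\gamma_m$, and then $b_{\xi_l}\land b_{\xi_m}\neq 0$. This proves the chain condition, and DC follows from Proposition~\ref{generalproposition}(2).
\end{proof}

\noindent The second example yields well-ordered choice. Moving supports by order automorphisms in order to obtain fragments of choice is a known technique, see \cite{KS, Zdynamical}. The new difficulty is that the automorphisms move the forcing conditions as well. Minimality of $B$ takes care of this.

\begin{example}
\label{shiftexample}
(Shifting group) Let $L=\mathbb{Q}$. Let $\Pi$ be the group of increasing, piecewise affine bijections of $\mathbb{Q}$ with finitely many breakpoints, all of them rational. Let $\Pi_t$ consist of the maps which fix every $s\leq t$. Observe that for any $u, v>t$ there is $\pi\in\Pi_t$ with $\pi u=v$.
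\end{example}

\begin{theorem}
\label{shifttheorem}
For the group of Example~\ref{shiftexample}, $B$ is c.c.c.\ and $W$ satisfies $\acwo$ and DC.
\end{theorem}

\begin{proof}
The chain condition holds since $B$ is an algebra of subsets of the countable set $\Gamma$. For a name $\dot X$ and $t\in\mathbb{Q}$, let $D(\dot X, t)$ be the set of all conditions $b$ such that either $b\Vdash\dot X=\emptyset$, or there is a name $\tau$ fixed by $H_t$ such that $b\Vdash\tau\in\dot X$. This set is closed under strengthening, and $\gamma D(\dot X, t)=D(\gamma\dot X,\gamma t)$ for all $\gamma\in\Gamma$ by (\ref{conjugation}).

\begin{claim}
If $s<t$ and $\dot X$ is fixed by $H_s$, then $D(\dot X, t)$ is dense.
\end{claim}

\begin{proof}
Let $c\in B$ be nonzero, and find $\gamma_i\in\Gamma$ for $i<n$ such that $\bigvee_i\gamma_ic=1$. Write $\dot X_i=\gamma_i\dot X$, $s_i=\gamma_is$, $t_i=\gamma_it$, and $D_i=D(\dot X_i, t_i)$. Thus, $s_i<t_i$ and $\dot X_i$ is fixed by $H_{s_i}$. It is enough to find a condition $d\in\bigcap_iD_i$. Such a condition is compatible with some $\gamma_ic$, and then $\gamma_i^{-1}d\land c$ is an element of $D(\dot X, t)$ below $c$.

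Let $r_0<\dots<r_{m-1}$ list the set $\{s_i\colon i<n\}$, and let $r_m$ be any larger rational. For $l<m$, let $I_l=\{i\colon s_i=r_l\}$, and let $v_l$ be the least of the numbers $r_{l+1}$ and $t_i$ for $i\in I_l$. Note that $v_l>r_l$. We build conditions $1=d_0\geq d_1\geq\dots\geq d_m$ such that $d_l\in B_{r_l}$, and $d_{l+1}\in D_i$ for all $i\in I_l$.

Given $d_l$, find a condition $b\leq d_l$ and names $\tau_i$ such that for each $i\in I_l$, either $b\Vdash\dot X_i=\emptyset$ or $b\Vdash\tau_i\in\dot X_i$. Choose $u>r_l$ such that $H_u$ fixes $b$ and these finitely many names $\tau_i$. Choose $\pi\in\Pi_{r_l}$ with $\pi u=v_l$, and put $d_{l+1}=\pi b$. The map $\pi$ fixes $d_l$ and the names $\dot X_i$ for $i\in I_l$. Therefore $d_{l+1}\leq d_l$, and for each $i\in I_l$, either $d_{l+1}\Vdash\dot X_i=\emptyset$ or $d_{l+1}\Vdash\pi\tau_i\in\dot X_i$. Finally, $d_{l+1}$ and $\pi\tau_i$ are fixed by $H_{v_l}$, a group which contains both $H_{r_{l+1}}$ and $H_{t_i}$. This completes the recursion, and $d=d_m$ works.
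\end{proof}

\noindent Let $\langle X_\xi\colon\xi<\theta\rangle\in W$ be a sequence of nonempty sets, with a name fixed by some $H_s$. By Fact~\ref{namefact}(1), there is in $V$ a sequence of names $\dot X_\xi$ for its entries, all fixed by $H_s$. In $V$, for each $\xi$ and each $b\in D(\dot X_\xi, s+1)$ which does not force $\dot X_\xi$ to be empty, select a witnessing name. List the selected names as $\langle\tau_\zeta\colon\zeta<\theta'\rangle$. They are all fixed by $H_{s+1}$, so the sequence $\langle\tau_\zeta/G\colon\zeta<\theta'\rangle$ belongs to $W$. By the claim, every set $X_\xi$ contains one of its entries, and taking the first such entry defines a choice function. So $\acwo$ holds. By a theorem of Jensen, $\acwo$ implies DC in ZF \cite[Chapter 8]{JechAC}.
\end{proof}

\noindent The last example is the simplest. It adds a long well-ordered sequence of cosets of $\Delta$, as does the construction in \cite{Z}.

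\begin{example}
\label{abelianexample}
(Abelian group) Let $\lambda$ be an infinite cardinal, let $L=\lambda^+$, and let $\Pi$ be the trivial group.
\end{example}

\begin{theorem}
\label{abeliantheorem}
For the group of Example~\ref{abelianexample}, $B$ is c.c.c.\ and $W$ satisfies $\dc_\lambda$ and DC.
\end{theorem}

\begin{proof}
Being abelian, $\Gamma$ carries a translation-invariant, finitely additive probability measure defined on all of its subsets. By minimality, every nonzero element of $B$ has positive measure, so $B$ is c.c.c. Intersections of $\lambda$ many open subgroups are open, and Proposition~\ref{generalproposition}(2) applies with $\kappa=\lambda^+$.
\end{proof}

\section{A preservation theorem}
\label{preservationsection}

The models associated with layered groups share a partition property which excludes Vitali sets and many other colorings.

\begin{definition}
A set $X\subseteq\cantor$ is \emph{thin} if for every $k\in\omega$ there is $m\in\omega$ such that $X+\Delta_k$ contains no coset of $\Delta_m$.
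\end{definition}

\noindent This is a uniform way of failing to be piecewise syndetic. The second half of Claim~\ref{idealclaim} below adapts the usual proof that piecewise syndeticity is partition regular, which goes back to Brown \cite{Brown}.

\begin{theorem}
\label{preservationtheorem}
In the model associated with any layered group, $\cantor$ is not the union of a well-ordered family of thin sets.
\end{theorem}

\begin{proof}
We first work in the algebra $B$. For $t\in L$, $k\in\omega$ and $b\in B$, put
$$\Diamond^t_kb=\bigvee_{\delta\in\Delta_k}\delta^tb,\qquad\Box^t_kb=\bigwedge_{\delta\in\Delta_k}\delta^tb.$$
Both operations are monotone and fix all elements of $B_t$. The first preserves finite joins and the second preserves finite meets. If $k\leq m$, then $\Diamond^t_m\Diamond^t_k=\Diamond^t_m$ and $\Box^t_m\Box^t_k=\Box^t_m$. In addition,
\begin{equation}
\label{boxinequality}
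\Box^t_m(b\lor c)\leq\Box^t_mb\lor\Diamond^t_mc.
\end{equation}
Call $b\in B$ \emph{$t$-thin} if for every $k\in\omega$ and every nonzero $d\in B_t$ there are $m\in\omega$ and a nonzero $d'\leq d$ in $B_t$ such that $d'\land\Box^t_m\Diamond^t_kb=0$. This equality persists when $m$ is increased.

\begin{claim}
\label{idealclaim}
If $b$ is $t$-thin and $\gamma\in\Gamma$, then $\gamma b$ is $\gamma t$-thin. If $b$ and $c$ are $t$-thin, then so is $b\lor c$.
\end{claim}

\begin{proof}
The first sentence follows from (\ref{conjugation}). For the second, drop the superscript $t$ and let $k$ and $d$ be given. Find $m\geq k$ and a nonzero $d'\leq d$ in $B_t$ with $d'\land\Box_m\Diamond_kb=0$. Then find $n\geq m$ and a nonzero $d''\leq d'$ in $B_t$ with $d''\land\Box_n\Diamond_mc=0$. By (\ref{boxinequality}),
$$d''\land\Box_m\Diamond_k(b\lor c)\leq d''\land\Diamond_mc.$$
Applying $\Box_n$ to both sides gives $d''\land\Box_n\Diamond_k(b\lor c)\leq d''\land\Box_n\Diamond_mc=0$.
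\end{proof}

\begin{claim}
\label{zeroclaim}
For every $t\in L$, the only $t$-thin element of $B$ is $0$.
\end{claim}

\begin{proof}
We show by induction on $n$ that if $t_0<\dots<t_n$, each $b_i$ is $t_i$-thin, and $d\in B_{t_0}$ is nonzero, then $d\not\leq\bigvee_{i\leq n}b_i$. Suppose that $d\leq\bigvee_{i\leq n}b_i$. Use the thinness of $b_0$ with $k=0$ to find $m$ and a nonzero $d'\leq d$ in $B_{t_0}$ such that $d'\land\Box^{t_0}_mb_0=0$. Apply $\Box^{t_0}_m$ to the inequality $d'\leq\bigvee_{i\leq n}b_i$ and use (\ref{boxinequality}) to get
$$d'\leq\bigvee_{0<i\leq n}\Diamond^{t_0}_mb_i.$$
If $n=0$, this says that $d'=0$, a contradiction. Suppose that $n>0$. The elements $\delta^{t_0}$ act trivially on $L$, so $\Diamond^{t_0}_mb_i$ is $t_i$-thin by Claim~\ref{idealclaim}. Since $d'\in B_{t_1}$, this contradicts the induction hypothesis.

Now, if $b$ were nonzero and $t$-thin, finitely many translates $\gamma b$ would have join $1$. Group them according to the value of $\gamma t$. By Claim~\ref{idealclaim}, this contradicts the previous paragraph with $d=1$.
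\end{proof}

\noindent Next, we produce reals on which the summands of $\Gamma$ act by translation. Let $\Gamma$ act on the compact space $(\cantor)^L$, the direct sum by addition and $\Pi$ by permuting the coordinates. A clopen set depending only on coordinates smaller than $u$ is fixed by $H_u$. As $L$ has no largest element, the clopen sets form a $\Gamma$-algebra. Let $j$ be an equivariant homomorphism from this algebra to $B$, as in Proposition~\ref{basicproposition}(2). For $t\in L$, let $\dot y_t$ be the canonical name for the point of $\cantor$ given by
$$\|\dot y_t(n)=1\|=j(\{z\in(\cantor)^L\colon z(t)(n)=1\}).$$
This name is fixed by $H_u$ for every $u>t$. By equivariance, $1\Vdash\delta^t\dot y_t=\dot y_t+\check\delta$ for all $\delta\in\Delta$.

\begin{claim}
\label{avoidclaim}
If $\dot X$ is fixed by $H_t$ and $1$ forces $\dot X$ to be a thin subset of $\cantor$, then $1\Vdash\dot y_t\notin\dot X$.
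\end{claim}

\begin{proof}
By Claim~\ref{zeroclaim}, it is enough to show that $b=\|\dot y_t\in\dot X\|$ is $t$-thin. For $\delta\in\Delta$, the element $\delta^t$ fixes $\dot X$, so $\delta^tb=\|\dot y_t+\check\delta\in\dot X\|$. Consequently,
$$\Box^t_m\Diamond^t_kb=\|\dot y_t+\Delta_m\subseteq\dot X+\Delta_k\|.$$
Fix $k$ and a nonzero $d\in B_t$. Let $a_m$ be the Boolean value of the statement that $\dot X+\Delta_k$ contains no coset of $\Delta_m$. These values belong to $B_t$ and their supremum is $1$. Choose $m$ such that $d'=d\land a_m$ is nonzero. Then $d'\land\Box^t_m\Diamond^t_kb=0$.
\end{proof}

\noindent Finally, let $\langle X_\xi\colon\xi<\theta\rangle\in W$ be a sequence of thin sets, with a name fixed by some $H_t$. For each $\xi$, Fact~\ref{namefact}(1) provides a name fixed by $H_t$ for the set defined as the $\xi$-th entry if this entry exists and is thin, and as the empty set otherwise. By Claim~\ref{avoidclaim}, the point $\dot y_t/G$ belongs to none of the sets $X_\xi$.
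\end{proof}

\begin{example}
\label{vitaliexample}
The model associated with a layered group contains no Vitali set.
\end{example}

\begin{proof}
The map $f(y)=\sum_ny(n)3^{-n}$ is an injection from $\cantor$ to $\mathbb{R}$, and it sends each coset of $\Delta$ into a coset of $\mathbb{Q}$. If $Z$ were a Vitali set, the sets $f^{-1}(Z+q)$ for $q\in\mathbb{Q}$ would cover $\cantor$. Each of them meets every coset of $\Delta$ at most once, so it is thin, with $m=k+1$ as a witness.
\end{proof}

\begin{example}
For $\kappa=\beth_\omega$, the collapsing group gives a model of ZF+BPI with no Vitali set and no $\omega_1$-sequence of distinct reals, in which the reals are a countable union of countable sets. Thus, no large cardinal is needed if DC is given up.
\end{example}

\begin{proof}
Only the last property remains to be checked. Let $R_\alpha$ be the set of reals of $V[G\cap B_\alpha]$. It is well-orderable in $W$, hence countable there. Each algebra $B_\alpha$ is $\Gamma$-invariant, and so is the set of names for reals given by the functions from $\omega$ to $B_\alpha$. Therefore, the increasing sequence $\langle R_\alpha\colon\alpha<\kappa\rangle$ belongs to $W$. Its union contains all reals of $W$, and $\kappa$ has countable cofinality.
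\end{proof}

\begin{example}
\label{pspexample}
The collapsing group does not answer Question~\ref{pspquestion}. Write $y_\alpha=\dot y_\alpha/G$. As $\Gamma$ acts trivially on $L$, the sequence $\langle y_\alpha+\Delta\colon\alpha<\kappa\rangle$ belongs to $W$. Its entries are distinct by Claim~\ref{avoidclaim} applied to singletons, so its union is uncountable in $W$. A perfect subset of the union would have a perfect subset meeting each coset at most once. That set would be well-orderable, contrary to Theorem~\ref{collapsetheorem}(2).
\end{example}

\noindent We now turn to colorings. A \emph{hypergraph} is a family of finite sets, each with at least two elements, called hyperedges. A \emph{coloring} is a function which is constant on no hyperedge. No definability and no bound on the arity is assumed below. The use of infinite products of small finite sets of large chromatic number is taken from the proof of \cite[Theorem 5.1]{KZ}.

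\begin{theorem}
\label{hypergraphtheorem}
Assume ZF+DC+BPI, and assume that $\cantor$ is not a countable union of thin sets. Let $K$ be a Polish group, and let $\mathcal{H}$ be a hypergraph on $K$ invariant under left and right shifts. The following are equivalent:
\begin{enumerate}
\item $\mathcal{H}$ has a coloring with countably many colors;
\item there is a neighborhood of the identity whose finite subsets have bounded chromatic number;
\item there is a neighborhood of the identity with finite chromatic number.
\end{enumerate}
\end{theorem}

\begin{proof}
Item (2) implies (3) by the compactness theorem for propositional logic, a consequence of BPI. To see that (3) implies (1), let $c$ be a finite coloring of a neighborhood $O$ of the identity, and let $\{g_n\colon n\in\omega\}$ be dense in $K$. Color $x\in K$ by the pair $\langle n, c(g_n^{-1}x)\rangle$, where $n$ is least such that $x\in g_nO$.

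Suppose now that (2) fails and $c\colon K\to\omega$ is a coloring. Fix a complete compatible metric $\rho$ on $K$. Using DC, choose finite sets $a_n\subseteq K$, consecutive nonempty intervals $I_n$ partitioning $\omega$, and surjections $\sigma_n\colon 2^{I_n}\to a_n$ so that
\begin{itemize}
\item the chromatic number of $a_n$ is greater than $2^n$;
\item $\rho(g, gh)<2^{-n}$ for all $h\in a_n$ and all $g$ in the finite set $a_0a_1\cdots a_{n-1}$.
\end{itemize}
This is possible because the second demand only confines $a_n$ to a neighborhood of the identity. The same demand shows that the limit
$$f(y)=\lim_n\sigma_0(y\restriction I_0)\sigma_1(y\restriction I_1)\cdots\sigma_n(y\restriction I_n)$$
exists for every $y\in\cantor$. We reach a contradiction by showing that for each $i\in\omega$, the set $X=\{y\colon c(f(y))=i\}$ is thin.

Given $k$, let $m=\max I_k+1$, and suppose that $y+\Delta_m\subseteq X+\Delta_k$ for some $y$. For each $h\in a_k$, choose a point $y_h$ which agrees with $y$ outside $I_k$ and satisfies $\sigma_k(y_h\restriction I_k)=h$. Since $y_h\in y+\Delta_m$, there is $\delta_h\in\Delta_k$ with $y_h+\delta_h\in X$. As $|\Delta_k|=2^k$, there is a hyperedge $E\subseteq a_k$ on which $\delta_h$ has a constant value $\delta$. The points $y_h+\delta$ for $h\in E$ agree with each other outside $I_k$, and $\delta$ vanishes on $I_k$ because $\min I_k\geq k$. Hence, there are $g, g'\in K$ such that $f(y_h+\delta)=ghg'$ for all $h\in E$. Then $gEg'$ is a hyperedge on which $c$ has the constant value $i$, which is impossible.
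\end{proof}

\begin{example}
The hypergraphs of \cite[Theorem 5.1]{KZ} fail item (2), by the Hales--Jewett argument given there. They include the hypergraphs of equilateral triangles and of squares in the plane. So, they are uncountably chromatic in all three models of Theorem~\ref{maintheorem}.
\end{example}

\begin{example}
In the same models, the graph connecting two reals at distance $1/n$ for some integer $n\geq 1$ is uncountably chromatic, since the sets $\{i/n!\colon i\leq n\}$ are cliques. The graph connecting two reals at distance $2^{-n}$ for some $n\in\omega$ has a coloring with three colors. Its finite subgraphs are colored coset by coset using the ring homomorphism from $\mathbb{Z}[1/2]$ to $\mathbb{Z}/3\mathbb{Z}$, and BPI does the rest.
\end{example}

\noindent It remains to assemble the proof of Theorem~\ref{maintheorem}. For items (1), (2) and (3), let $\Gamma$ be the layered group of Example~\ref{collapseexample}, \ref{shiftexample} and~\ref{abelianexample} respectively, and let $W$ be its associated model. Then:

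\begin{itemize}
\item in each case, $W$ satisfies ZF+BPI by Theorem~\ref{bpitheorem}, and it contains no Vitali set by Example~\ref{vitaliexample};
\item in the first case, DC and item (1) follow from Theorem~\ref{collapsetheorem} and Proposition~\ref{generalproposition}(1);
\item in the second case, DC and item (2) follow from Theorem~\ref{shifttheorem};
\item in the third case, DC and item (3) follow from Theorem~\ref{abeliantheorem}.
\end{itemize}

\noindent This proves Theorem~\ref{maintheorem}. By Theorem~\ref{preservationtheorem}, the assumptions of Theorem~\ref{hypergraphtheorem} hold in all three models.

\section{Appendix: symmetric extensions}
\label{appendixsection}

Let a group $\Gamma$, equipped with a conjugation-closed filter of open subgroups, act on a Boolean algebra $B$ by automorphisms. Conditions are the nonzero elements of $B$. The action extends to forcing names by $\gamma\tau=\{\langle\gamma\sigma,\gamma b\rangle\colon\langle\sigma, b\rangle\in\tau\}$. A forcing name is \emph{hereditarily symmetric} if its stabilizer is open and all names occurring in it are hereditarily symmetric. The action need not be faithful, since factoring out its kernel does not change this class of names. For a filter $G$ generic over $V$, the symmetric extension $W$ consists of the values $\tau/G$ of hereditarily symmetric names. The relation $\Vdash$ is the forcing relation with quantifiers restricted to such names. The following is standard, see \cite[Chapter 15]{Jech} or \cite{Karagila}.

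\begin{fact}
$W$ is a transitive model of ZF, and $V\subseteq W\subseteq V[G]$. A statement $\varphi(\bar\tau/G)$ holds in $W$ if and only if some condition in $G$ forces $\varphi(\bar\tau)$. For every $\gamma\in\Gamma$, $b\Vdash\varphi(\bar\tau)$ if and only if $\gamma b\Vdash\varphi(\gamma\bar\tau)$.
\end{fact}

\noindent Three routine ways of forming hereditarily symmetric names are used in the paper.

\begin{fact}
\label{namefact}
Let $H$ be an open subgroup.
\begin{enumerate}
\item (Definitions) If the names $\bar\tau$ are fixed by $H$ and $1\Vdash\exists!x\ \varphi(x,\bar\tau)$, then there is a name $\sigma$ fixed by $H$ such that $1\Vdash\varphi(\sigma,\bar\tau)$.
\item (Mixing) If $A$ is an antichain, $\tau_a$ for $a\in A$ are names, and $H$ fixes each $a$ and each $\tau_a$, then there is a name $\sigma$ fixed by $H$ such that $a\Vdash\sigma=\tau_a$ for all $a\in A$.
\item (Sequences) If $\langle\tau_\xi\colon\xi<\theta\rangle\in V$ is a sequence of names fixed by $H$, then $\langle\tau_\xi/G\colon\xi<\theta\rangle\in W$.
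\end{enumerate}
\end{fact}

\noindent For (1), choose names for the witness along a maximal antichain, and let $N$ be a $\Gamma$-invariant set of names containing all names occurring in them. Let $\sigma$ consist of the pairs $\langle\nu, b\rangle$ such that $\nu\in N$ and $b\Vdash\exists x\ (\varphi(x,\bar\tau)\land\nu\in x)$. For (2), let $\sigma$ consist of the pairs $\langle\nu, a\land b\rangle$ such that $a\in A$, $\langle\nu, b\rangle\in\tau_a$, and $a\land b\neq 0$. For (3), the canonical name for the sequence is hereditarily symmetric and fixed by $H$.

\end{document}
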